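# Branching of singular unitary highest weight representations to real forms, and the full branching law for SO(2,n) ↓ SO(1,n)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seppänen decomposed the scalar unitary highest weight representations of $SO(2,n)$ under $SO(1,n)$. We decompose all unitary highest weight representations of the universal cover, including the vector-valued ones at reduction points, and compute their Plancherel measures. We also prove a branching theorem for every simple Hermitian group $G$ and every real form $H/L$ of $G/K$. If the lowest $K$-type has square-integrable matrix coefficients on $H$, the multiplicities are Euler characteristics of $\mathfrak p^+$-cohomology.

## 1. Introduction

Let $G$ be a simply connected simple Lie group of Hermitian type, and let $\mathcal D=G/K\subset\mathfrak p^+$ be its bounded symmetric domain. Let $\vartheta$ be an involution of $G$ that preserves $K$ and acts antiholomorphically on $\mathcal D$. Put $H=(G^\vartheta)_0$ and $L=H\cap K$. Then $H$ is reductive, $L$ is compact, and
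$$X=H/L=\mathcal D\cap E$$
for a real form $E$ of $\mathfrak p^+$. We study the restriction to $H$ of an irreducible unitary highest weight representation $\Pi$ of $G$.

### 1.1 Previous results

- **Scalar representations.** Seppänen [Se] treated the whole Wallach set for $SO(2,n)\downarrow SO(1,n)$; see also van Dijk–Hille [DH]. For other domains, see Zhang [Zh] and van Dijk–Pevzner [DP] for large parameters, and Neretin [Ne] for the analytic continuation.

- **Holomorphic discrete series.** If $V$ is the lowest $K$-type, then $\Pi|_H\cong L^2(H\times_LV)$. This goes back to Repka [Re], Howe [Ho] and Ólafsson–Ørsted [OØ]. The argument extends beyond the discrete series as long as all $V$-valued polynomials belong to $\Pi$ and are square-integrable on $X$. It does not apply at reduction points, where $\Pi$ is cut out by differential equations.

- **Vector-valued representations of $SO(2,n)$, restricted to $SO(1,n)$.** Angelopoulos–Laoues [AL] treated the massless representations, also called singletons. Penedones, Salehi Vaziri and Sun [PSS] treated integer spin for $n=2,3$. For $n\ge4$ they conjectured the answer for symmetric tensors [PSS, Table 1.4]. With Loparco [LPSS], they computed the related spectral densities of two-point functions for spins $0,1,2$.

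### 1.2 The general theorem

Let $\Pi_K$ be the space of $K$-finite vectors, and put $V_i=H^i(\mathfrak p^+,\Pi_K)$. These finite-dimensional $K$-modules were computed by Enright [En]. The module $V=V_0$ is the lowest $K$-type. Let $P_V$ be the orthogonal projection onto it, and set
$$\Phi(h)=P_V\Pi(h)|_V\qquad(h\in H).$$
Write $\mathrm{Pl}$ for the Plancherel measure of the group $H$.

**Theorem A.** *If $\int_H\|\Phi(h)\|^2\,dh<\infty$, then*
$$\Pi|_H\cong\int^\oplus_{\widehat H}m(\omega)\,\omega\;d\mathrm{Pl}(\omega),\qquad m(\omega)=\sum_i(-1)^i\dim\operatorname{Hom}_L(V_i,\omega).$$

The formula holds for $\mathrm{Pl}$-almost every $\omega$, and hence for every discrete series representation. The classical result is the case in which $V_i=0$ for all $i>0$. The new content is the extension to reduction points.

For semisimple $H$, the hypothesis is sharp up to the endpoint. Indeed, the conclusion makes $\Pi|_H$ tempered, which forces $\Phi\in L^{2+\epsilon}$ for every $\epsilon>0$ [CHH]. Theorem B(c) below shows that this weaker condition is not sufficient.

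### 1.3 The Lie ball

Let $\mathfrak g=\mathfrak{so}(2,n)$ with $n\ge3$, so that $K=\mathbb R\times\mathrm{Spin}(n)$. Put $m=\lfloor n/2\rfloor$ and $\rho=(n-1)/2$.

Write $\Pi(\Delta,\mu)$ for the irreducible highest weight representation whose lowest $K$-type has energy $\Delta$ and $\mathrm{Spin}(n)$-type $V_\mu$, where $\mu=(\mu_1,\dots,\mu_m)$. Seppänen's $\pi_\nu$ is $\Pi(\nu,0)$. Put
$$\ell=\mu_1,\qquad k=\#\{j:|\mu_j|=\ell\},\qquad
\Delta_0=\begin{cases}\ell+\frac{n-2}2,&\ell\in\{0,\frac12\},\\[2pt] \ell+n-k-1,&\ell\ge1.\end{cases}$$
Apart from the trivial representation, $\Pi(\Delta,\mu)$ is unitary exactly when $\Delta\ge\Delta_0$. The generalized Verma module is irreducible when $\Delta>\Delta_0$ [EHW].

Take $H=\mathrm{Spin}(1,n)$ and $L=\mathrm{Spin}(n)$. Normalize Haar measure using the hyperbolic metric of curvature $-1$ on $H/L$ and mass one on $L$. We recall the representations of $H$ that we need [Hi, Th, Ca]. Their $L$-types have multiplicity one.

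**Principal series.** Let $\sigma$ be a highest weight of $M=\mathrm{Spin}(n-1)$. It has $\lfloor(n-1)/2\rfloor$ entries. Let $I(\sigma,z)$ be the normalized induced representation, with the positive root identified with $1$. Put $P_{\sigma,\lambda}=I(\sigma,i\lambda)$. For $\lambda>0$ these are irreducible and pairwise inequivalent. They contain $V_\mu$ exactly when $\sigma$ occurs in $V_\mu|_M$, which we write as $\sigma\prec\mu$. This means that all $\mu_j-\sigma_j$ are integers and
$$\mu_1\ge|\sigma_1|\ge|\mu_2|\ge|\sigma_2|\ge\cdots.$$

**Discrete series.** These exist only for $n=2m$. They are the representations $D_\eta$ with lowest $L$-type $\eta$, where $|\eta_m|\ge1$. The representation $D_\eta$ is a subquotient of $I((\eta_1,\dots,\eta_{m-1}),|\eta_m|-\frac12)$. It contains $V_\mu$, written $\eta\prec\mu$, exactly when all $\mu_j-\eta_j$ are integers, $\mu_m\eta_m>0$, and
$$\mu_1\ge\eta_1\ge\dots\ge\mu_{m-1}\ge\eta_{m-1}\ge|\mu_m|\ge|\eta_m|.$$

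**Plancherel measure of $H$.** For a label $\kappa=\sigma$ or $\kappa=\eta$, put $\xi_j=|\kappa_j|+\rho-j$. The measure $\mathrm{Pl}$ is carried by these two series, and
$$d\mathrm{Pl}(P_{\sigma,\lambda})=\frac{2\dim\sigma}{(4\pi)^{n/2}\Gamma(n/2)}\prod_j(\lambda^2+\xi_j^2)\;t(\lambda)\,d\lambda,\qquad
\mathrm{Pl}(\{D_\eta\})=\frac{\dim F_\eta}{\operatorname{vol}S^n}.\tag{1}$$
Here $t(\lambda)=1$ for odd $n$. For even $n$, it equals $\lambda\tanh\pi\lambda$ for integral $\sigma$ and $\lambda\coth\pi\lambda$ otherwise. The $\mathfrak{so}(n+1)$-module $F_\eta$ has highest weight $(|\eta_j|-1)_j$.

We abbreviate $\Gamma(a+b)\Gamma(a-b)$ to $\Gamma(a\pm b)$.

**Theorem B.** *Let $\Pi=\Pi(\Delta,\mu)$ with $\Delta\ge\Delta_0$, and let $H=\mathrm{Spin}(1,n)$.*

**(a)** *Suppose $\Delta>\rho$, which is automatic when $\ell\ge1$. Then*
$$\Pi|_H\cong\bigoplus_\sigma\int_{(0,\infty)}^{\oplus}P_{\sigma,\lambda}\,d\lambda\ \oplus\ \bigoplus_\eta D_\eta .$$
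*If $\Delta>\Delta_0$, the sums run over all $\sigma\prec\mu$ and $\eta\prec\mu$. If $\Delta=\Delta_0$, they run over those with $|\sigma_k|=\ell$ and $|\eta_k|=\ell$, and no $\sigma$ occurs when $k=n/2$.*

**(b)** *Suppose $s=\Delta-\rho>0$. Put $l_j=|\mu_j|+\frac n2-j$ and*
$$b(\omega)=(4\pi)^{n/2}\,\varepsilon(s)\,\gamma(\omega)\,\frac{\prod_j\Gamma(s\pm\xi_j)}{\prod_{j=1}^m\Gamma(s+\frac12\pm l_j)},\tag{2}$$
*with removable singularities in $s$ filled in. Here*
$$\gamma(P_{\sigma,\lambda})=\Gamma(s\pm i\lambda),\qquad\gamma(D_\eta)=1,\qquad
\varepsilon(s)=\begin{cases}1,&n\text{ even},\\ \big(\Gamma(s)\Gamma(s+\frac12)\big)^{-1},&n\text{ odd}.\end{cases}$$
*Then $d\nu=(\dim V_\mu)^{-1}\,b\;d\mathrm{Pl}$ is a probability measure on the set of $\omega$ containing $V_\mu$. For a measurable choice of isometric $L$-embeddings $\iota_\omega:V_\mu\to\omega$, the map*
$$U:\ \Pi(h)v\longmapsto(\omega(h)\iota_\omega v)_\omega\qquad(h\in H,\ v\in V_\mu)$$
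*extends to a unitary equivalence $\Pi|_H\cong\int^\oplus\omega\,d\nu(\omega)$.*

**(c)** *If $\ell=\frac12$ and $\Delta=\rho$, then $\Pi|_H$ is the irreducible constituent of $P_{(1/2,\dots,1/2),0}$ containing $V_\mu$.*

The only remaining nontrivial unitary parameters are $\mu=0$ with $\frac{n-2}2\le\Delta\le\rho$, and these are in [Se]. There the spherical principal series occurs for $\Delta>\frac{n-2}2$, and the complementary series $I(0,\rho-\Delta)$ occurs for $\Delta<\rho$. The branching problem for this pair is therefore solved for every unitary highest weight representation.

The main new assertions in Theorem B are the spectrum at $\Delta_0$ and the measure (2), both for arbitrary $\mu$. The singleton cases, including (c), recover results of [AL].

For $\mu=(\ell,0,\dots,0)$ with $\ell\ge1$ and $n\ge4$, part (a) gives exactly the principal series of spins $0,\dots,\ell$ above the unitarity bound. This is the decomposition conjectured in [PSS]. At the bound, only spin $\ell$ survives.

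The other real forms of the Lie ball correspond to the subgroups $H_{p,q}$ with Lie algebra $\mathfrak{so}(1,p)\oplus\mathfrak{so}(1,q)$, where $p+q=n$ and $p,q\ge1$.

**Corollary C.** *Let $\Delta\ge\Delta_0$ and $\Delta\ne\ell+\frac{n-2}2$. Then Theorem A applies to $\Pi(\Delta,\mu)|_{H_{p,q}}$. For $\Delta>\Delta_0$ the multiplicity is $\dim\operatorname{Hom}_L(V_\mu,\omega)$. For $\Delta=\Delta_0$ it is*
$$\sum_{i=0}^k(-1)^i\dim\operatorname{Hom}_L(V_{\mu^{(i)}},\omega),\qquad \mu^{(i)}=\mu-\sum_{j=k-i+1}^k e_j,$$
*where the $e_j$ are the standard basis vectors.*

The excluded representations are the singletons. We do not treat their restrictions to $H_{p,q}$.

## 2. Preliminaries

### 2.1 Holomorphic models and $L^2$ sections

Let $K_{\mathbb C}=K\exp(i\mathfrak k)$ be the simply connected complexification of $K$. Let $J:G\times\mathcal D\to K_{\mathbb C}$ be the canonical automorphy factor. It satisfies
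$$J(g_1g_2,z)=J(g_1,g_2z)J(g_2,z),\qquad \operatorname{Ad}J(g,z)|_{\mathfrak p^+}=g'(z),$$
and $J(g,z)=g$ for $g\in K$.

A finite-dimensional unitary $K$-module $(\tau,W)$ extends holomorphically to $K_{\mathbb C}$. The group $G$ acts on $\mathcal O(\mathcal D,W)$ by
$$(g^{-1}f)(z)=\tau(J(g,z))^{-1}f(gz).\tag{3}$$
The $W$-valued polynomials form a $\mathfrak g$-module $\mathcal P(W)$, on which $\mathfrak p^+$ acts by constant vector fields. It is the dual, in category $\mathcal O$, of the generalized Verma module induced from $W$.

We use the standard realization of $\Pi$ on a Hilbert space $\mathcal H\subset\mathcal O(\mathcal D,V)$. In it, $\Pi_K\subset\mathcal P(V)$, the constants form the lowest $K$-type, and $P_Vf=f(0)$. Norm convergence implies locally uniform convergence. By (3),
$$\Phi(h^{-1})=\tau(J(h,0))^{-1}.\tag{4}$$

For $x=h\cdot0\in X$ and $v\in W$, define
$$|v|_x=|\tau(J(h,0))^{-1}v|,\qquad w(x)=\|\tau(J(h,0))^{-1}\|.$$
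These do not depend on the choice of $h\in H$. Let $L^2(X,W)$ be the space with norm $\|f\|^2=\int_X|f(x)|_x^2\,d\mathrm{vol}(x)$, where vol is the $H$-invariant measure. With the action (3), it is the unitary representation $L^2(H\times_LW)$. The Plancherel theorem gives
$$L^2(X,W)\cong\int^\oplus\dim\operatorname{Hom}_L(W,\omega)\;\omega\;d\mathrm{Pl}(\omega),\tag{5}$$
with finite multiplicities.

Call $W$ *square-integrable* if $w\in L^2(X)$. In that case
$$\|f\|\le\|w\|_{L^2}\,\sup_X|f|,\tag{6}$$
so $\mathcal P(W)\subset L^2(X,W)$. By (4), the hypothesis of Theorem A says that $V$ is square-integrable.

### 2.2 The resolution

Every $\mathfrak g$-map $d:\mathcal P(W)\to\mathcal P(W')$ is a differential operator with constant coefficients. Indeed, it commutes with translations, and equivariance under the centre of $\mathfrak k$ shows that $(df)(0)$ depends on only finitely many Taylor coefficients of $f$.

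Since $\mathfrak p^+=E_{\mathbb C}$, the operator $d$ also acts on distributions on $X$. The algebra $\mathfrak h$ acts there by first-order differential operators. These commute with $d$ on polynomials, and hence identically. As $H$ is connected, $d$ is $H$-equivariant.

Enright and Hunziker [EH] proved that every unitary highest weight module has a finite resolution by finite direct sums of generalized Verma modules. Dualizing gives an exact sequence of $\mathfrak g$-modules
$$0\to\Pi_K\to\mathcal P(W_0)\xrightarrow{d_0}\mathcal P(W_1)\xrightarrow{d_1}\cdots\to\mathcal P(W_N)\to0,\qquad W_0=V.\tag{7}$$

**Lemma 1.** *We may take $W_i\cong V_i$. If $V$ is square-integrable, so is every $V_i$.*

*Proof.* The constants are the $\mathfrak p^+$-invariants, so $d_i$ maps constants to constants. Suppose it maps an irreducible summand $W\subset W_i$ isomorphically onto $W'\subset W_{i+1}$. The corresponding component $\mathcal P(W)\to\mathcal P(W')$ is injective, because every nonzero submodule contains a nonzero constant. It is then bijective, because both sides have the same finite $K$-multiplicities. We may cancel this pair from the complex.

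After finitely many cancellations, every $d_i$ kills the constants. By the polynomial Poincaré lemma, $\mathcal P(W)$ has no higher $\mathfrak p^+$-cohomology. Hence $W_i\cong H^i(\mathfrak p^+,\Pi_K)=V_i$.

Now $V_{i+1}\subset\ker d_{i+1}=\operatorname{im}d_i$. So $V_{i+1}$ is a $K$-subquotient of a space of $V_i$-valued polynomials of bounded degree. On that space, $J(h,0)^{-1}$ acts by
$$f\longmapsto\tau_i(J(h,0))^{-1}\,f\circ h'(0),$$
where $\tau_i$ is the action on $V_i$. The derivatives $h'(0)$ are uniformly bounded by Cauchy's estimate. Thus square-integrability passes from $V_i$ to $V_{i+1}$. ∎

## 3. Polynomial solutions are dense in $L^2$ solutions

The following is the main analytic step.

**Proposition 2.** *Let $W$ be square-integrable, and let $d:\mathcal P(W)\to\mathcal P(W')$ be a $\mathfrak g$-map. Then the polynomial solutions of $df=0$ are dense in*
$$Z=\{f\in L^2(X,W):df=0\text{ as a distribution}\}.$$

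We approximate $f(x)$ by its dilates $f(rx)$, as one does in Bergman spaces. The difficulty is that the weight here is matrix-valued and may blow up at the boundary.

Let $|\cdot|$ be a $K$-invariant Hermitian norm on $\mathfrak p^+$. Let $\|\cdot\|$ be the spectral norm, whose open unit ball is $\mathcal D$. Let $Q$ be the quadratic map of the Jordan triple system, and let $B(z,y)$ be the Bergman operator, which is polynomial in $z$ and $\bar y$.

We use the following standard facts [Lo]. The operator $B(z,y)$ is invertible for $\|z\|<1$ and $\|y\|\le1$. For $y\in X$, the transvection $g_y\in H$ taking $0$ to $y$ is
$$g_y(z)=y+\beta_y\,u_y(z),\qquad \beta_y=B(y,y)^{1/2},\qquad u_y(z)=B(z,-y)^{-1}(z+Q(z)\bar y).\tag{8}$$
Moreover,
$$g_y'(z)=\beta_yB(z,-y)^{-1},\qquad B(z,-y)^{-1}=B(u_y(z),y),\qquad\|\beta_y^{-1}\|_{\rm op}\le\frac1{1-\|y\|^2}.\tag{9}$$
The middle identity is the chain rule for the mutually inverse maps $u_y$ and $u_{-y}$. The last inequality follows from the Peirce decomposition. The eigenvalues of $B(y,y)$ have the form $(1-y_i^2)(1-y_j^2)$, where each $y_i$ is a singular value of $y$ or zero.

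Let $\delta$ be the Carathéodory distance on $\mathcal D$. It is $G$-invariant, and $\delta(0,z)=\operatorname{artanh}\|z\|$.

**Lemma 3.** *Let $y,z\in X$ and $v\in W$.*

1. *If $|u_y(z)|\le R$, then $|v|_{g_yz}\le C_R\,w(z)\,|v|_y$.*
2. *If $\delta(0,z)\le1$, then $|u_y(z)|\le C$ and $|v|_y\le C|v|_{g_yz}$.*

*The constants do not depend on $y$, $z$ or $v$.*

*Proof.* Put $c=J(g_y,0)^{-1}J(g_y,z)$. By (9), on $\mathfrak p^+$ we have
$$\operatorname{Ad}c=B(u_y(z),y),\qquad\operatorname{Ad}c^{-1}=B(z,-y).$$
Both are bounded when $|u_y(z)|\le R$.

Write $c=c_0\exp(iY)$ with $c_0\in K$ and $Y\in\mathfrak k$. The two bounds show that the self-adjoint operator $\operatorname{ad}(iY)|_{\mathfrak p^+}$ is bounded. Since $\mathfrak k$ acts faithfully on $\mathfrak p^+$, the element $Y$ is bounded. Since $\tau(c_0)$ is unitary, $\|\tau(c)^{\pm1}\|\le C_R$.

The cocycle identity gives
$$|v|_{g_yz}=\big|\tau(J(g_z,0))^{-1}\,\tau(c)^{-1}\,\tau(J(g_y,0))^{-1}v\big|.\tag{10}$$
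This proves the first assertion.

For the second, $u_y(z)$ is continuous on the compact set $\|z\|\le\tanh1$, $\|y\|\le1$, so it is bounded there. The operator $\tau(J(g_z,0))$ is also bounded for such $z$. Now use (10) again. ∎

For a continuous function $f:X\to W$, put
$$f^*(y)=\sup\{|f(x)|_x:\ x\in X,\ \delta(x,y)<1\}.$$

**Lemma 4.** *If $W$ is square-integrable, there is a constant $C$ such that, for all continuous $f$ and all $0<r<1$,*
$$\int_X|f(rx)|_x^2\,d\mathrm{vol}(x)\le C\int_Xf^*(y)^2\,d\mathrm{vol}(y).$$

*Proof.* Suppose $x,y\in X$ and $\delta(rx,y)<1$. The triangle inequality gives $\operatorname{artanh}\|y\|\le\operatorname{artanh}r+1$. Hence
$$1-\|y\|^2\ge e^{-2}(1-r^2).$$
Write $x=g_yz$ and $rx=g_yz'$. Then $\delta(0,z')<1$, so $u_y(z')$ is bounded by Lemma 3. By (8) and (9),
$$|u_y(z)-u_y(z')|=(1-r)\,|\beta_y^{-1}x|\le e^2|x|.$$
Thus $u_y(z)$ is bounded independently of $x$, $y$ and $r$. The two parts of Lemma 3 now give
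$$|f(rx)|_x\le C\,w(z)\,|f(rx)|_y\le C'\,w(z)\,|f(rx)|_{rx}\le C'\,w(g_y^{-1}x)\,f^*(y).$$

Square this inequality and integrate over $\{(x,y):\delta(rx,y)<1\}$. All $\delta$-balls of radius one in $X$ have the same volume, so the left side becomes a fixed positive multiple of the integral to be estimated. By invariance of vol, the right side is at most $C'^2\|w\|_{L^2}^2\|f^*\|_{L^2}^2$. ∎

*Proof of Proposition 2.* The space $Z$ is closed and $H$-invariant. Let $Z'\subset Z$ be the closure of the polynomial solutions. It suffices to show that $Z'$ contains every Gårding vector
$$f=\int_H\psi(h)\,h\cdot F\,dh,\qquad\psi\in C_c^\infty(H),\ F\in Z,$$
since these are dense in $Z$.

*Step 1: $f^*\in L^2(X)$.* Let $\Omega$ be the Casimir element of $\mathfrak h$ for the Killing form of $\mathfrak g$. It acts on sections of $H\times_LW$ as an invariant elliptic operator. The section $f$ is smooth, and $\Omega^jf\in L^2(X,W)$ for all $j$. Interior elliptic estimates and the Sobolev inequality give, for some $j_0$,
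$$f^*(y)^2\le C\sum_{j\le j_0}\int_{\delta(x,y)<2}|\Omega^jf(x)|_x^2\,d\mathrm{vol}(x).$$
By homogeneity, $C$ does not depend on $y$. Integrating in $y$ proves the claim.

*Step 2: dilation.* Let $Y_0$ be the central element of $\mathfrak k_{\mathbb C}$ that acts as $1$ on $\mathfrak p^+$. On $\mathcal P(W)$ it acts as $\tau(Y_0)$ minus the Euler operator. For $\frac12\le r<1$, put
$$f_r(x)=r^{-\tau(Y_0)}f(rx).$$
Since $d$ commutes with $Y_0$, we have $df_r=0$ on the convex neighbourhood $r^{-1}X$ of $\overline X$.

The matrices $r^{-\tau(Y_0)}$ are uniformly bounded and commute with $\tau(K_{\mathbb C})$. By Step 1 and Lemma 4, the family $(f_r)$ is bounded in $L^2(X,W)$. It converges to $f$ locally uniformly as $r\to1$, and therefore weakly. Since $Z'$ is weakly closed, it remains to show that $f_r\in Z'$.

*Step 3: approximation on $\overline X$.* We use the Malgrange–Ehrenpreis approximation theorem [Hö, §7.6]: on a convex open set, every smooth solution of a constant-coefficient system $df=0$ is a locally uniform limit of linear combinations of exponential-polynomial solutions. Thus $f_r$ is a uniform limit on $\overline X$ of entire solutions.

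Group the Taylor series of an entire solution by eigenvalues of $Y_0$. Each group is a polynomial, and it is a solution because $d$ commutes with $Y_0$. Hence $f_r$ is a uniform limit on $\overline X$ of polynomial solutions. By (6), $f_r\in Z'$. ∎

## 4. Proof of Theorem A

We use polar decomposition as in [OØ]. If $T$ is a closed, densely defined intertwining operator between unitary representations, then $(\ker T)^\perp$ is unitarily equivalent to $\overline{\operatorname{im}T}$.

Let $Z_i$ be the distributional kernel of $d_i$ in $L^2(X,V_i)$, with $d_N=0$ and $Z_{N+1}=0$. By Lemma 1 and Proposition 2, the polynomial solutions are dense in each $Z_i$.

First consider the restriction map $f\mapsto f|_X$ on the domain
$$\{f\in\mathcal H:\ f|_X\in L^2(X,V)\}.$$
This map is $H$-equivariant, and its domain contains the dense subspace $\Pi_K$. It is closed because convergence in $\mathcal H$ is locally uniform. It is injective because $X$ is open in a real form of $\mathfrak p^+$.

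Every $f\in\mathcal H$ is a locally uniform limit of elements of $\Pi_K$, so $d_0f=0$. The range therefore lies in $Z_0$. By (7), it contains all polynomial solutions, so it is dense in $Z_0$. Hence
$$\Pi|_H\cong Z_0.\tag{11}$$

Next consider $d_i:L^2(X,V_i)\to L^2(X,V_{i+1})$ on its maximal domain. It is closed, densely defined and $H$-equivariant, with kernel $Z_i$ and range inside $Z_{i+1}$. Its domain contains $\mathcal P(V_i)$. By exactness of (7), its range contains every polynomial solution of $d_{i+1}f=0$. The range is therefore dense in $Z_{i+1}$, and
$$L^2(X,V_i)\cong Z_i\oplus Z_{i+1}.\tag{12}$$

The group $H$ is of type I. By (5), each $Z_i$ is a direct integral with respect to $\mathrm{Pl}$, with a finite multiplicity function $m_i$. Equation (12) gives
$$m_i(\omega)+m_{i+1}(\omega)=\dim\operatorname{Hom}_L(V_i,\omega)$$
almost everywhere. Taking the alternating sum and using (11) proves the theorem. ∎

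## 5. Matrix coefficients for $SO(2,n)$ and proof of Corollary C

Let $a(t_1,t_2)$ be the product of the boosts of rapidities $t_1,t_2$ in two orthogonal coordinate hyperbolic planes of $\mathbb R^{2,n}$. It lies in the subgroup with Lie algebra
$$\mathfrak{so}(2,2)=\mathfrak{sl}_2(\mathbb R)\oplus\mathfrak{sl}_2(\mathbb R),$$
and its two components have rapidities $t_1\pm t_2$.

Choose an orthonormal basis of $V_\mu$ consisting of weight vectors for $\mathfrak{so}(2)=\mathfrak{so}(n)\cap\mathfrak{so}(2,2)$. Their weights $j$ satisfy $|j|\le\ell$. A vector of weight $j$ has $\mathfrak{sl}_2$-weights $\Delta\pm j$ for the two factors. In $SU(1,1)$, a boost of rapidity $t$ has automorphy factor $cz+d=\cosh(t/2)$ at $z=0$. By (4), $\Phi(a(t_1,t_2))$ is therefore diagonal, with entries
$$\Big(\cosh\frac{t_1+t_2}2\Big)^{-\Delta-j}\Big(\cosh\frac{t_1-t_2}2\Big)^{-\Delta+j}.\tag{13}$$

*Proof of Corollary C.* Since $k\le n/2$, we have $\Delta_0\ge\ell+\frac{n-2}2$. The hypothesis thus gives $2(\Delta-\ell)>n-2$.

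Put $T=\max(|t_1|,|t_2|)$. By (13),
$$\|\Phi(a(t_1,t_2))\|\le Ce^{-(\Delta-\ell)T}.$$
In the Cartan decomposition $H_{p,q}=L\{a(t_1,t_2)\}L$, the Haar density is at most
$$Ce^{(p-1)|t_1|+(q-1)|t_2|}\le Ce^{(n-2)T}.$$
Hence $\Phi$ is square-integrable, and Theorem A applies.

If $\Delta>\Delta_0$, then $\Pi_K=\mathcal P(V)$, so $V_i=0$ for $i>0$. If $\Delta=\Delta_0$, the hypothesis forces $\ell\ge1$ and $k<n/2$. The $K$-character is then known ([En]; explicitly, [Do, (3.25), (3.32)]):
$$\operatorname{ch}\Pi_K=\sum_{i=0}^k(-1)^i\operatorname{ch}\mathcal P(V_{\mu^{(i)}}),$$
where $V_{\mu^{(i)}}$ has energy $\Delta+i$. Comparing with (7) gives $\sum(-1)^iV_i=\sum(-1)^iV_{\mu^{(i)}}$ as virtual $K$-modules. ∎

## 6. Proof of Theorem B

Now $H=\mathrm{Spin}(1,n)$, and $\tau$ is the representation of $L$ on $V=V_\mu$. Write $h=l\exp Y$ in polar form, with $l\in L$. Let $t$ be the hyperbolic distance from $0$ to $h\cdot0$. Formula (13) with $t_2=0$ is a scalar, so
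$$\Phi(h)=\Phi_s(h):=(\cosh t/2)^{-2(s+\rho)}\,\tau(l),\qquad s=\Delta-\rho.\tag{14}$$
We use the right side to define $\Phi_s$ for all complex $s$.

If $\omega$ contains $V_\mu$ exactly once, let $\Phi_\omega(h)\in\operatorname{End}V$ be the compression of $\omega(h)$ to that $L$-type. Define
$$b_s(\omega)=\frac1{\dim V}\int_H\operatorname{tr}\big(\Phi_\omega(h^{-1})\Phi_s(h)\big)\,dh.\tag{15}$$
For tempered $\omega$ we have $\|\Phi_\omega(h)\|\le C(1+t)e^{-\rho t}$. The radial Haar density is a constant times $(\sinh t)^{2\rho}$. So (15) converges absolutely and is holomorphic for $\operatorname{Re}s>0$.

### 6.1 The transform of $\Phi_s$

Use the upper half-space model, with Iwasawa subgroups $A=\{a_y:y>0\}$ and $N=\{n_x:x\in\mathbb R^{n-1}\}$. The element $n_xa_y$ sends the base point to $(x,y)$.

For each unit vector $e\in\mathbb R^{n-1}$, the elements $a_y$ and $n_{re}$ lie in the image of a homomorphism $SL_2(\mathbb R)\to H$. For $u=|u|e$, let $\mathbf k(u)\in L$ be the image of
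$$(1+|u|^2)^{-1/2}\begin{pmatrix}1&|u|\\-|u|&1\end{pmatrix}.$$
This is the compact Iwasawa component of $\left(\begin{smallmatrix}1&0\\-|u|&1\end{smallmatrix}\right)$, whose $A$-component is $a_{1+|u|^2}$. Therefore
$$C(s)=\int_{\mathbb R^{n-1}}(1+|u|^2)^{-s-\rho}\,\tau(\mathbf k(u))\,du$$
is Harish-Chandra's $C$-function for $\tau$.

Eguchi, Koizumi and Mamiuda [EKM] computed this function. On the $M$-type $\sigma\prec\mu$ it is the scalar
$$C_\sigma(s)=\pi^\rho\,\varepsilon(s)\,\Gamma(s)\Gamma(s+\tfrac12)\,\frac{\prod_j\Gamma(s\pm\xi_j)}{\prod_{j=1}^m\Gamma(s+\frac12\pm l_j)},\qquad \xi_j=|\sigma_j|+\rho-j.\tag{16}$$
We have stated their formula for Lebesgue measure. The normalization is fixed by the case $\mu=0$, where the integral equals $\pi^\rho\Gamma(s)/\Gamma(s+\rho)$.

**Lemma 5.** *Let $\omega=P_{\sigma,\lambda}$ or $D_\eta$ contain $V_\mu$. For $s>0$, the number $b_s(\omega)$ is given by (2).*

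*Proof.* First take $\omega=I(\sigma,z)$ with $z\in\mathbb C$, and take $s$ so large that all integrals below converge absolutely. Realize $\omega$ by left translation on functions satisfying
$$f(hm_0a_yn_x)=y^{-z-\rho}\sigma(m_0)^{-1}f(h)\qquad(m_0\in M).$$
Let $p_\sigma$ be the projection of $V$ onto its $M$-type $\sigma$. An $L$-embedding $\iota:V\to\omega$ is given by
$$(\iota v)(l\,n_xa_y)=y^{-z-\rho}\,p_\sigma\tau(l)^{-1}v.$$

The map $v\mapsto\int_H\omega(h^{-1})\,\iota\,\Phi_s(h)v\,dh$ is $L$-equivariant, so it is a multiple of $\iota$. Taking traces shows that the multiple is $b_s(\omega)$. Evaluate at the identity, using $dh=dl\,dx\,dy/y$ for $h=l\,n_xa_y$. We obtain
$$b_s(\omega)\,p_\sigma=p_\sigma\int_0^\infty\!\int_{\mathbb R^{n-1}}y^{-z-\rho}\,\Phi_s(n_xa_y)\,dx\,\frac{dy}y.\tag{17}$$

For $g\in SL_2(\mathbb R)$, the matrix $g+(g^{T})^{-1}$ equals $2\cosh(t/2)$ times the orthogonal polar factor of $g$. Apply this to $g=y^{-1/2}\left(\begin{smallmatrix}y&|x|\\0&1\end{smallmatrix}\right)$, which represents $n_xa_y$. With $u=x/(1+y)$, the polar factor is $\mathbf k(u)$, and
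$$\cosh^2\frac t2=\frac{(1+y)^2(1+|u|^2)}{4y}.$$
The substitution $x=(1+y)u$ therefore separates the variables in (17):
$$b_s(\omega)=4^{s+\rho}\,C_\sigma(s)\int_0^\infty\frac{y^{s-z}}{(1+y)^{2s}}\frac{dy}y
=4^{s+\rho}\,\frac{\Gamma(s\pm z)}{\Gamma(2s)}\,C_\sigma(s).$$
By (16) and the duplication formula,
$$b_s(I(\sigma,z))=(4\pi)^{n/2}\,\varepsilon(s)\,\Gamma(s\pm z)\,\frac{\prod_j\Gamma(s\pm\xi_j)}{\prod_j\Gamma(s+\frac12\pm l_j)}.$$

Taking $z=i\lambda$ gives (2) for the principal series. For $D_\eta$, take $\sigma=(\eta_1,\dots,\eta_{m-1})$ and $z=|\eta_m|-\frac12=\xi_m$. The subquotient $D_\eta$ contains the unique copy of $V_\mu$ in $I(\sigma,z)$, so the two representations have the same function $\Phi_\omega$.

This proves (2) in both cases for large $s$. Holomorphy of (15) extends it to all $s>0$. ∎

### 6.2 Proof of (b)

Let $s>0$. The function $\varphi=\operatorname{tr}\Phi$ is continuous and positive definite, and it is square-integrable by (14). By Godement's theorem [Di, §13.8], such a function is the convolution square of an $L^2$ function of positive type. The Plancherel theorem then gives the absolutely convergent inversion formula
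$$\varphi(h)=\int\operatorname{tr}\big(\omega(h)\widehat\varphi(\omega)\big)\,d\mathrm{Pl}(\omega),$$
where $\widehat\varphi(\omega)=\int_H\varphi(h)\omega(h^{-1})\,dh$ is taken in the $L^2$ sense and is a positive operator almost everywhere.

The function $\varphi$ is $L$-central and of type $V_\mu$. So $\widehat\varphi(\omega)$ is a multiple of the projection onto the $V_\mu$-isotypic subspace of $\omega$. By Schur orthogonality on $L$, its trace is
$$\int_H\operatorname{tr}\Phi(h)\,\operatorname{tr}\Phi_\omega(h^{-1})\,dh=b_s(\omega).$$
To justify this for the $L^2$ transform, truncate $\varphi$ to $t\le R$ and let $R\to\infty$, using the absolute convergence of (15).

Together with Lemma 5, this shows that $\nu\ge0$ and $\operatorname{tr}\Phi=\int\operatorname{tr}\Phi_\omega\,d\nu$. We have
$$\Phi(h)=\dim V\int_L\operatorname{tr}\Phi(lh)\,\tau(l)^{-1}\,dl,$$
and the same identity holds for $\Phi_\omega$. Hence
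$$\Phi(h)=\int\Phi_\omega(h)\,d\nu(\omega).\tag{18}$$
Evaluating at the identity shows that $\nu$ has mass one.

The subspace $V$ is $H$-cyclic in $\mathcal H$. Indeed, if $f\perp\Pi(H)V$, then $f$ vanishes on $X$ by (3), so $f=0$. Equation (18) now shows that $U$ is a well-defined equivariant isometry on $\mathcal H$.

The target of $U$ is multiplicity-free. Its closed invariant subspaces are therefore the direct integrals over measurable subsets. The image of $U$ contains the nowhere vanishing section $(\iota_\omega v)_\omega$ for $v\neq0$, so $U$ is onto. ∎

Pairing $f$ with $\Pi(h)v$ and using (3) also gives an inversion formula, valid for every $f\in\mathcal H$:
$$f(h\cdot0)=\tau(J(h,0))\int\iota_\omega^*\,\omega(h^{-1})\,(Uf)(\omega)\,d\nu(\omega).$$

### 6.3 Proof of (a)

By (b) and (1), it suffices to decide when $b(\omega)\ne0$. Let $\kappa=\sigma$ or $\eta$ be the label of $\omega$. Put
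$$\alpha_j=s+\tfrac12-l_j=\Delta-(|\mu_j|+n-1-j),\qquad r_j=|\mu_j|-|\kappa_j|\in\mathbb Z_{\ge0}.$$
Then
$$\frac{\Gamma(s-\xi_j)}{\Gamma(s+\frac12-l_j)}=(\alpha_j)_{r_j},$$
where $(\alpha)_r=\alpha(\alpha+1)\cdots(\alpha+r-1)$. For $s>0$, it follows that $b(\omega)$ is a positive multiple of
$$\begin{cases}\displaystyle\frac1{\Gamma(\alpha_m)}\prod_{j=1}^{m-1}(\alpha_j)_{r_j},&n\text{ even and }\omega=P_{\sigma,\lambda},\\[10pt]
\displaystyle\prod_{j=1}^m(\alpha_j)_{r_j},&\text{otherwise}.\end{cases}\tag{19}$$

Suppose $\ell\le\frac12$. Then $\Delta>\rho\ge\Delta_0$, there is no $\eta\prec\mu$, and all $r_j$ vanish. For even $n$ we have $\alpha_m=s+\frac12-\ell>0$. So (19) is positive.

Suppose $\ell\ge1$. Interlacing forces $r_j=0$ for $j<k$. Also $\alpha_k=\Delta-\Delta_0$, and $\alpha_j>\alpha_k$ for $j>k$. There are three cases.

- If $\Delta>\Delta_0$, then (19) is positive.
- If $\Delta=\Delta_0$, $k=n/2$ and $\omega$ is a principal series, then (19) contains the factor $1/\Gamma(0)=0$.
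- In every other case with $\Delta=\Delta_0$, the expression (19) is a positive multiple of $(0)_{r_k}$. It is nonzero exactly when $|\kappa_k|=\ell$.

This proves (a). ∎

### 6.4 Proof of (c)

Let $\ell=\frac12$. For $0<s\le1$, let $\nu_s$ be the probability measure attached to $\Pi(\rho+s,\mu)$. It is carried by the $P_{\sigma,\lambda}$ with all $|\sigma_j|=\frac12$.

Formula (2) contains the factor $1/\Gamma(s)$. It comes from $\varepsilon(s)$ for odd $n$, and from $1/\Gamma(\alpha_m)$ for even $n$. Since all $r_j$ vanish, the other factors apart from $\gamma$ stay bounded. Thus
$$b(P_{\sigma,\lambda})\le Cs\,|\Gamma(s+i\lambda)|^2.$$
By (1) and Stirling's formula, $\nu_s\{\lambda\ge\epsilon\}\to0$ as $s\to0$, for every $\epsilon>0$.

For fixed $h$, the matrix $\Phi_{P_{\sigma,\lambda}}(h)$ is bounded and continuous in $\lambda$. For even $n$ there is only one $\sigma$. For odd $n$ there are two; they are Weyl conjugate, so they give equivalent representations at $\lambda=0$. Letting $s\to0$ in (18) therefore yields
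$$\Phi_0=\Phi_{P_{(1/2,\dots,1/2),0}}.$$

By (14), the left side is the function $\Phi$ of $\Pi(\rho,\mu)$. Since $V$ is $H$-cyclic, $\Pi(\rho,\mu)|_H$ is equivalent to the subrepresentation of $P_{(1/2,\dots,1/2),0}$ generated by $V_\mu$. That subrepresentation is irreducible because $V_\mu$ has multiplicity one. ∎

### 6.5 Two examples with $n=4$

Take $\mu=(2,1)$, so that $\Delta_0=4$. For $\Delta>4$, the restriction consists of the principal series with $\sigma=1,2$, together with $D_{(2,1)}$ and $D_{(1,1)}$. At $\Delta=4$ it is
$$\int^\oplus_{(0,\infty)}P_{2,\lambda}\,d\lambda\ \oplus\ D_{(2,1)}.$$
Theorem A gives the same answer independently, since the Euler characteristic is $V_{(2,1)}-V_{(1,1)}$.

Take $\mu=(1,1)$ and $\Delta=2$, a helicity-one representation. Only $D_{(1,1)}$ occurs. Formula (2) gives $b=8\pi^2$, and formula (1) gives $\mathrm{Pl}(\{D_{(1,1)}\})=3/(8\pi^2)$. Since $\dim V_\mu=3$, this single point has $\nu$-mass one, as it must.

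## References

[AL] E. Angelopoulos, M. Laoues, *Masslessness in n-dimensions*, Rev. Math. Phys. 10 (1998).

[Ca] R. Camporesi, *The Helgason Fourier transform for homogeneous vector bundles over Riemannian symmetric spaces*, Pacific J. Math. 179 (1997).

[CHH] M. Cowling, U. Haagerup, R. Howe, *Almost $L^2$ matrix coefficients*, J. Reine Angew. Math. 387 (1988).

[DH] G. van Dijk, S. C. Hille, *Canonical representations related to hyperbolic spaces*, J. Funct. Anal. 147 (1997).

[DP] G. van Dijk, M. Pevzner, *Berezin kernels of tube domains*, J. Funct. Anal. 181 (2001).

[Di] J. Dixmier, *$C^*$-algebras*, North-Holland, 1977.

[Do] F. A. Dolan, *Character formulae and partition functions in higher dimensional conformal field theory*, J. Math. Phys. 47 (2006); arXiv:hep-th/0508031.

[EKM] M. Eguchi, S. Koizumi, M. Mamiuda, *The expressions of the Harish-Chandra C-functions of semisimple Lie groups Spin(n,1), SU(n,1)*, J. Math. Soc. Japan 51 (1999).

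[En] T. Enright, *Analogues of Kostant's $\mathfrak u$-cohomology formulas for unitary highest weight modules*, J. Reine Angew. Math. 392 (1988).

[EHW] T. Enright, R. Howe, N. Wallach, *A classification of unitary highest weight modules*, in Progr. Math. 40, Birkhäuser, 1983.

[EH] T. Enright, M. Hunziker, *Resolutions and Hilbert series of the unitary highest weight modules of the exceptional groups*, Represent. Theory 8 (2004).

[Hi] T. Hirai, *On irreducible representations of the Lorentz group of n-th order*, Proc. Japan Acad. 38 (1962); *The Plancherel formula for the Lorentz group of n-th order*, ibid. 42 (1966).

[Hö] L. Hörmander, *An Introduction to Complex Analysis in Several Variables*, 3rd ed., North-Holland, 1990.

[Ho] R. Howe, *Reciprocity laws in the theory of dual pairs*, in Progr. Math. 40, Birkhäuser, 1983.

[Lo] O. Loos, *Bounded Symmetric Domains and Jordan Pairs*, University of California, Irvine, 1977.

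[LPSS] M. Loparco, J. Penedones, K. Salehi Vaziri, Z. Sun, *The Källén–Lehmann representation in de Sitter spacetime*, arXiv:2306.00090.

[Ne] Yu. A. Neretin, *Plancherel formula for Berezin deformation of $L^2$ on Riemannian symmetric space*, J. Funct. Anal. 189 (2002); arXiv:math/9911020.

[OØ] G. Ólafsson, B. Ørsted, *Generalizations of the Bargmann transform*, in Lie Theory and Its Applications in Physics, World Scientific, 1996.

[PSS] J. Penedones, K. Salehi Vaziri, Z. Sun, *Hilbert space of quantum field theory in de Sitter spacetime*, arXiv:2301.04146.

[Re] J. Repka, *Tensor products of holomorphic discrete series representations*, Canad. J. Math. 31 (1979).

[Se] H. Seppänen, *Branching of some holomorphic representations of SO(2,n)*, arXiv:0907.0128.

[Th] E. Thieleker, *The unitary representations of the generalized Lorentz groups*, Trans. Amer. Math. Soc. 199 (1974).

[Zh] G. Zhang, *Berezin transform on real bounded symmetric domains*, Trans. Amer. Math. Soc. 353 (2001).
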